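# A short proof that $\widetilde\Theta$ is a strict test category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara proved that the groupoidal analogue $\widetilde\Theta$ of Joyal's category $\Theta$ is a strict test category, and that the canonical functor $\Theta\to\widetilde\Theta$ is aspherical. We deduce both theorems from one fact: the diagonal nerve of the free $n$-category or free $n$-groupoid on a pasting scheme is contractible. This follows by collapsing the top-dimensional generators along an ordinary natural transformation. Beyond basic facts about simplicial sets, the only homotopy theory used is Quillen's Theorem A.

## 1. Statement and background

### Definitions

All higher categories, groupoids and functors are strict. An $n$-category is a category enriched in $(n-1)$-categories. We also regard it as an $\infty$-category with only identities above dimension $n$. Composition along $j$-cells is written $*_j$. An $\infty$-groupoid is an $\infty$-category with inverses for all these compositions.

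Given globular sets $T_1,\dots,T_k$, with $k\ge0$, let $\langle T_1,\dots,T_k\rangle$ be the following globular set: its $0$-cells are $0,\dots,k$, its hom from $i-1$ to $i$ is $T_i$, and its other homs are empty. Thus
$$
\operatorname{Hom}(\langle T_1,\dots,T_k\rangle,X)=\coprod_{x_0,\dots,x_k\in X_0}\ \prod_{i=1}^k\operatorname{Hom}\bigl(T_i,X(x_{i-1},x_i)\bigr).\tag{1}
$$
The *pasting schemes* are the globular sets obtained by iterating this operation, starting from the point $\bullet=\langle\,\rangle$.

Let $LT$ and $\widetilde LT$ be the free $\infty$-category and the free $\infty$-groupoid on $T$. As $T$ runs over pasting schemes, these span full subcategories $\Theta$ and $\widetilde\Theta$ of the category of $\infty$-categories. The canonical functor $\iota:\Theta\to\widetilde\Theta$ freely adds inverses, so that
$$
\operatorname{Hom}(\iota a,G)=\operatorname{Hom}(a,G)\tag{2}
$$
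naturally in $a\in\Theta$ and in the $\infty$-groupoid $G$. Appendix B recalls why these definitions agree with those of [A1]. We write $\Theta_n$ and $\widetilde\Theta_n$ for the full subcategories given by schemes of dimension at most $n$.

A functor is a *weak equivalence*, and a small category is *contractible*, if its nerve is so in the weak homotopy sense. A functor $u:A\to B$ is *aspherical* if the comma category $A/b$ is contractible for every $b\in B$.

Sending a presheaf $X$ on $A$ to its category of elements $A/X$ defines a functor $i_A:\widehat A\to\mathrm{Cat}$. Its right adjoint is given by $(i_A^*C)(a)=\operatorname{Hom}(A/a,C)$. A map of presheaves is a weak equivalence if its image under $i_A$ is one. Following Grothendieck [G, M], the category $A$ is

* a *weak test category* if $i_A^*$ preserves weak equivalences and the unit and counit are weak equivalences;
* a *test category* if $A$ and all its slices $A/a$ are weak test categories;
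* a *strict test category* if moreover $A/(X\times Y)\to A/X\times A/Y$ is a weak equivalence for all presheaves $X,Y$.

**Theorem.**

1. *The categories $\widetilde\Theta$ and $\Theta$ are strict test categories.*
2. *The functor $\iota:\Theta\to\widetilde\Theta$ is aspherical.*

*The same holds for $\widetilde\Theta_n$, $\Theta_n$ and $\Theta_n\to\widetilde\Theta_n$, for every $n\ge1$.*

### Previous work

Cisinski and Maltsiniotis [CM] proved that $\Theta$ and $\Theta_n$ are strict test categories, using wreath products and their theory of décalages. The two results on $\widetilde\Theta$ are the main theorems of Ara's paper [A1], and I know of no other published proof of them. Ara constructs a décalage on $\widetilde\Theta$, that is, a functorial cone. This requires defining a shifted $\infty$-groupoid by explicit formulas, verifying every axiom for it, and constructing a splitting.

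Two later results are related to our argument. Ara [A2] showed that $\widetilde LT$ has trivial homotopy groups as an $\infty$-groupoid, using the Brown–Golasiński model structure and Métayer's cylinders. Ara and Maltsiniotis [AM], building on [CM], showed that Berger's functor $\Delta^n\to\Theta_n$ [B] is aspherical. A proof assembled from these results would inherit their prerequisites. We use none of them.

### What is new

The contribution is the proof. We show directly that there is an aspherical functor $\Delta\to\widetilde\Theta_n$, which reduces the theorem to facts about simplicial sets. For this it suffices to contract each object separately, one dimension at a time. Each step takes place in the top dimension, where a homotopy is an ordinary natural transformation and can be prescribed on generators. We need no cone or higher cylinder, and no description of the cells of a free $\infty$-groupoid. The same argument treats $\Theta$ at no extra cost.

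Some ingredients are borrowed. The nerve in §2 is the diagonal of the classical multisimplicial nerve, and comparing it with $\Theta_n$ follows [B, AM]. Induction on the dimension of a pasting scheme through its boundary appears, for weak $\infty$-groupoids, in [L, Prop. 3.8]. Paths that fix lower-dimensional cells also occur in the recent work [O] on the homotopy hypothesis.

### Results used without proof

* **(Q)** An aspherical functor is a weak equivalence (Theorem A), and a category with a terminal object is contractible [Q, §1].
* **(S)** For a simplicial set $K$, there is a natural weak equivalence from the nerve of $\Delta/K$ to $K$ [H, Thm. 18.9.3].
* **(U)** Weak equivalences of simplicial sets, and hence of categories, are stable under finite products and increasing unions.

We also use Grothendieck's interval criterion, which is proved in Appendix A.

## 2. The diagonal nerve

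We use change of enrichment in the following form. A functor preserving finite products can be applied to all the homs of an enriched category, keeping the objects fixed. This operation again preserves finite products. A natural transformation between two such functors induces an enriched functor that is the identity on objects.

Define functors $N_n$ from $n$-categories to simplicial sets, preserving finite products, by induction on $n$. For a set $C$, let $N_0C$ be the constant simplicial set. For $n\ge1$, let $C_{(p)}$ be the ordinary category with the objects of $C$ and with hom-sets $(N_{n-1}C(x,y))_p$. Put
$$
(N_nC)_p=\{\text{functors }[p]\to C_{(p)}\}=\coprod_{x_0,\dots,x_p}\ \prod_{i=1}^p\bigl(N_{n-1}C(x_{i-1},x_i)\bigr)_p.\tag{3}
$$
A map $\varphi:[q]\to[p]$ induces a functor $\varphi^*:C_{(p)}\to C_{(q)}$, and it acts on $N_nC$ by $f\mapsto\varphi^*\circ f\circ\varphi$.

Thus $N_1$ is the usual nerve. The nerve of a discrete category is constant, so induction on $n$ gives a natural identification
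$$
N_nC=N_{n-1}C\qquad\text{if $C$ is an $(n-1)$-category.}\tag{4}
$$

**Lemma 1.** *There is a functor $\delta:\Delta\to\Theta_n$ such that $(N_nC)_p=\operatorname{Hom}(\delta[p],C)$, naturally in $[p]$ and in the $n$-category $C$.*

*Proof.* First note that if $\dim T\le n$, then $LT$ and $\widetilde LT$ are $n$-categories. Indeed, the cells of dimension at most $n$, together with their iterated identities, contain the generators and are closed under all the operations.

Put $T_{0,p}=\bullet$ and $T_{n,p}=\langle T_{n-1,p},\dots,T_{n-1,p}\rangle$, with $p$ entries. Comparing (1) with (3) gives, by induction on $n$,
$$
(N_nC)_p=\operatorname{Hom}(T_{n,p},C)=\operatorname{Hom}(LT_{n,p},C).
$$
The simplicial operators are natural in $C$. By the Yoneda lemma, they make $\delta[p]=LT_{n,p}$ a functor of $[p]$. ∎

Next we define functors $P_n$ from $n$-categories to $n$-categories, preserving finite products, with natural maps $d_0,d_1:P_nC\to C$. For $n=1$, let $P_1C=\operatorname{Fun}([1],C)$ be the arrow category, with $d_0,d_1$ the evaluations at $0$ and $1$. For $n\ge2$, obtain $P_nC$, $d_0$ and $d_1$ by applying $P_{n-1}$, $d_0$ and $d_1$ to the homs of $C$.

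Write $\circ$ for the composition $*_{n-1}$ of $n$-cells. Unwinding the definition gives this description of $P_nC$.

* Its cells of dimension at most $n-2$ are those of $C$.
* Its $(n-1)$-cells are the $n$-cells $c:x\to y$ of $C$. The boundary of $c$ in $P_nC$ is the common boundary of $x$ and $y$.
* Its $n$-cells from $c:x\to y$ to $c':x'\to y'$ are the commutative squares, that is, the pairs $(u:x\to x',\ v:y\to y')$ with $v\circ c=c'\circ u$.

The map $d_0$ selects $x$ and $u$, and $d_1$ selects $y$ and $v$.

*If $C$ is an $n$-groupoid, then so is $P_nC$.* The $\circ$-inverse of $(u,v)$ is $(u^{-1},v^{-1})$. For $j\le n-2$, the composition $*_j$ is componentwise, and so are its inverses: by the interchange law, $*_j$-inversion preserves $\circ$, and hence preserves commutative squares.

**Lemma 2.** *For $n\ge1$, there is a simplicial homotopy $\Delta[1]\times N_nP_nC\to N_nC$ from $N_nd_0$ to $N_nd_1$, natural in $C$.*

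*Proof.* For $n=1$, take the nerve of the evaluation functor $[1]\times\operatorname{Fun}([1],C)\to C$.

In general, a homotopy $\Delta[1]\times X\to Y$ is a family of maps $H_\theta:X_p\to Y_p$, indexed by the maps $\theta:[p]\to[1]$, such that $\varphi^*H_\theta=H_{\theta\varphi}\varphi^*$. Its two ends are given by the constant maps $\theta$.

Let $H$ be the homotopy for $n-1$. Each $H_\theta$ is a natural transformation, so applying it to the homs of $C$ gives a functor $H_\theta:(P_nC)_{(p)}\to C_{(p)}$. Define the homotopy for $n$ by sending $f:[p]\to(P_nC)_{(p)}$ to $H_\theta\circ f$. It is simplicial because
$$
\varphi^*\circ(H_\theta\circ f)\circ\varphi=H_{\theta\varphi}\circ(\varphi^*\circ f\circ\varphi).
$$
It is natural in $C$ and has the required ends, by the same properties of $H$. ∎

## 3. Contracting a pasting scheme

From now on, $(A,F)$ denotes either $(\Theta,L)$ or $(\widetilde\Theta,\widetilde L)$.

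**Proposition 3.** *If $T$ is a pasting scheme of dimension at most $n$, then $N_nFT$ is contractible.*

*Proof.* We use induction on $n$. For $n=0$, the object $FT$ is a point.

Let $n\ge1$. The graph formed by the $(n-1)$-cells and $n$-cells of $T$ is a disjoint union of chains
$$
x_0\xrightarrow{e_1}x_1\xrightarrow{e_2}\cdots\xrightarrow{e_m}x_m\qquad(m\ge0).
$$
Deleting $e_j$ and $x_j$ for all $j\ge1$, in every chain, leaves a pasting scheme $T'\subseteq T$ of dimension at most $n-1$. Both assertions are clear for $n=1$, where $T$ is a single chain. For $n\ge2$ and $T=\langle T_1,\dots,T_k\rangle$, they follow from the case $n-1$ applied to the $T_i$, with $T'=\langle T_1',\dots,T_k'\rangle$.

In each chain, consider the $n$-cells $c_j=e_j\circ\cdots\circ e_1:x_0\to x_j$ of $FT$, with $c_0=1_{x_0}$. Define maps of globular sets
$$
r:T\to FT',\qquad h:T\to P_nFT
$$
by sending each cell of dimension at most $n-2$ to itself, and by
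$$
\begin{aligned}
r(x_j)&=x_0, &\qquad r(e_j)&=1_{x_0},\\
h(x_j)&=c_j, &\qquad h(e_j)&=(1_{x_0},e_j):c_{j-1}\to c_j.
\end{aligned}
$$
These respect sources and targets because the cells $x_j$ of one chain are parallel. The square $h(e_j)$ commutes because $e_j\circ c_{j-1}=c_j$.

The targets of $r$ and $h$ are $n$-categories, and they are $n$-groupoids when $F=\widetilde L$. So $r$ and $h$ extend uniquely to $FT$. Let $s:FT'\to FT$ be induced by the inclusion. Then
$$
d_0h=sr,\qquad d_1h=\mathrm{id}_{FT},
$$
since these equations hold on generators.

By Lemma 2, the identity of $N_nFT$ is homotopic to a map that factors through $N_nFT'$. By (4) and the induction hypothesis, $N_nFT'=N_{n-1}FT'$ is contractible. Hence so is $N_nFT$. ∎

## 4. Proof of the theorem

Fix $n\ge1$. Let $u:\Delta\to A_n$ be $\delta$ if $A=\Theta$, and $\iota\delta$ if $A=\widetilde\Theta$. For $a\in A_n$, Lemma 1 and (2) identify the comma category $\Delta/a$ with $\Delta/N_na$. This is contractible by Proposition 3 and (S). So **$u$ is aspherical**.

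Let $X$ be a presheaf on $A_n$, and let $u^*X$ be its restriction along $u$. The comma category of the functor $\Delta/u^*X\to A_n/X$ over an object $(a,x)$ is $\Delta/a$. By (Q) and (S), we obtain weak equivalences, natural in $X$,
$$
N_1(A_n/X)\xleftarrow{\ \sim\ }N_1(\Delta/u^*X)\xrightarrow{\ \sim\ }u^*X.\tag{5}
$$

**Products.** The functor $u^*$ preserves products. By (5) and (U), the functor
$$
A_n/(X\times Y)\to A_n/X\times A_n/Y
$$
is therefore a weak equivalence for all $X$ and $Y$. Given presheaves $X,Y$ on $A$, apply this to their restrictions and take the union over $n$. By (U), the functor $A/(X\times Y)\to A/X\times A/Y$ is a weak equivalence.

**The test property.** Grothendieck's criterion, proved in Appendix A, reads as follows.

> **Lemma 4.** *Let $A$ be a small category with a terminal object $e$ and two morphisms $\partial_0,\partial_1:e\to I$. Suppose that for every $a\in A$, the two composites $a\to e\rightrightarrows I$ are distinct and $A/(I\times a)$ is contractible, the product being taken in $\widehat A$. Then $A$ is a test category.*

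Take $e=F\bullet$ and $I=F\langle\bullet\rangle$, the free arrow or the free isomorphism. Let $\partial_0,\partial_1$ select its two objects. The two constant maps $a\to I$ are distinct because $a$ is nonempty. The category $A/(I\times a)$ is weakly equivalent to $A/I\times A/a$, which has a terminal object. So $A$ is a test category, and it is strict by the statement on products. The same argument applies to $A_n$, which contains $e$ and $I$. This proves part 1.

**Asphericity of $\iota$.** Let $G\in\widetilde\Theta_n$. Apply (5) to the presheaf $X=\operatorname{Hom}(\iota(-),G)$ on $\Theta_n$. By (2) and Lemma 1, we have $\delta^*X=N_nG$, which is contractible by Proposition 3. Hence $\Theta_n/G$ is contractible, and $\Theta_n\to\widetilde\Theta_n$ is aspherical.

Any $G\in\widetilde\Theta$ lies in $\widetilde\Theta_n$ for all large $n$. So $\Theta/G=\bigcup_n\Theta_n/G$ is contractible by (U). This proves part 2. ∎

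**Remark.** The corollaries in [A1], namely the model structure on presheaves on $\widetilde\Theta$ and the Quillen equivalence $(\iota^*,\iota_*)$, follow as they do there, from Cisinski's general theorems on test categories [C, 4.2.18, 4.2.24, 4.3.24]. The closing paragraph of [A1] also mentions variants of these categories obtained by omitting axioms. We make no claim about those.

## Appendix A. Grothendieck's criterion

Lemma 4 is standard [M, §§1.5–1.6]. We include a proof for completeness.

Let $B=A/a$. Since $A\cong A/e$, it suffices to show that every such $B$ is a weak test category. Let $J$ be the presheaf on $B$ sending $b\to a$ to $\operatorname{Hom}(b,I)$. It has two global sections $\partial_0,\partial_1$.

For any presheaf $X$ on $B$, the comma categories of $B/(J\times X)\to B/X$ have the form $A/(I\times b)$. By (Q), this functor is a weak equivalence. Its two sections given by $\partial_0$ and $\partial_1$ are therefore equal in the homotopy category.

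Define a functor $B/J\to[1]$ by sending an element $b\to I$ to $0$ if it factors through $\partial_0$, and to $1$ otherwise. Its adjoint $\chi:J\to i_B^*[1]$ sends $\partial_0$ to $0$. It sends $\partial_1$ to $1$, by the distinctness hypothesis.

Suppose that $C$ has a terminal object. Let $k:[1]\times C\to C$ be the natural transformation from the identity to the constant functor at that object. The composite
$$
J\times i_B^*C\xrightarrow{\chi\times1}i_B^*[1]\times i_B^*C=i_B^*([1]\times C)\xrightarrow{i_B^*k}i_B^*C
$$
restricts to the identity along $\partial_0$. Along $\partial_1$, it factors through the terminal presheaf. So the identity of $B/i_B^*C$ factors up to homotopy through $B$, which has a terminal object. Hence $B/i_B^*C$ is contractible.

Now let $C$ be any small category. The counit $B/i_B^*C\to C$ sends $(b,\ f:B/b\to C)$ to $f(1_b)$. Its comma category over $c$ is $B/i_B^*(C/c)$, which we have just shown to be contractible. By (Q), the counit is a weak equivalence. Naturality of the counit and two-out-of-three show that $i_B^*$ preserves weak equivalences. The triangle identity then shows that the unit is a weak equivalence. ∎

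## Appendix B. Agreement of definitions

Our definition of $\widetilde\Theta$ is the one used in [A2]. In [A1], it is introduced as the universal groupoidal globular extension, which we denote here by $U$. The agreement is formal and is noted in [A1, §3]. We recall the reason.

The objects of $U$ are indexed by the globular sums $D_{i_1}\amalg_{D_{i'_1}}\cdots\amalg_{D_{i'_{k-1}}}D_{i_k}$ of globes. These globular sets are exactly our pasting schemes. To write a sum other than $D_0$ in the form $\langle T_1,\dots,T_m\rangle$, cut it at the gluings along $D_0$ and lower all dimensions by one. This procedure is reversible.

Apply the defining universal property of $U$ to $\mathrm{Set}^{\mathrm{op}}$. It says that $\infty$-groupoids are equivalent to presheaves on $U$ sending globular sums to limits. The presheaf corresponding to $G$ has value $\operatorname{Hom}(T,G)$ at $T$. The presheaf represented by $T$ sends globular sums to limits, and by the Yoneda lemma it has the universal property of $\widetilde LT$. So the Yoneda embedding identifies $U$ with $\widetilde\Theta$.

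The same argument applies to $\Theta$. Restriction along the canonical functor of [A1] is the functor that forgets inverses, which is formula (2).
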